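\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\qgr}{\operatorname{\mathsf{qgr}}}
\newcommand{\Hol}{\operatorname{\mathsf{Hol}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\db}{\bar\partial}
\newcommand{\an}{\mathrm{an}}
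\newcommand{\tp}{\mathrm{top}}
\newcommand{\mP}{\mathsf{p}}
\newcommand{\mT}{\mathsf{t}}
\newcommand{\mE}{\mathsf{e}}
\newcommand{\mF}{\mathsf{f}}

\begin{document}

\title[GAGA for non-noetherian projective lines]{GAGA for non-commutative non-noetherian analogues of $\PP^1$ and irrational rotation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a non-noetherian regular $\CC$-algebra of global dimension two. The category $\qgr(A)$ is regarded as the coherent sheaves on a non-commutative projective line. We give this line a topology and a complex structure, in the form of a C$^*$-algebra $B$ and a $\db$-operator, and prove the analogue of Serre's GAGA theorem: $\qgr(A)$ is equivalent to the category of all holomorphic vector bundles, and its cohomology is Dolbeault cohomology. We show that $B$ is a simple AF algebra and that $K_0(\qgr(A))\to K_0(B)$ is an isomorphism of ordered groups. If the generators of $A$ have degree one, then $B$ and the irrational rotation algebra $\cA_\theta$ embed in each other, where $\theta^{-1}$ is the growth rate of $A$. This gives the connection between $\qgr(A)$ and $\cA_\theta$ that Sisodia and Smith left open.
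\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A connected graded $\CC$-algebra $A$ is {\sf regular} if it has finite global dimension and $\Ext^*_A(\CC,A)$ is one-dimensional. Suppose $A$ is regular of global dimension two and has $g\ge3$ generators. Then $A$ is not noetherian, but it is graded coherent. Piontkovski \cite{Pi} and Minamoto \cite{Mi} showed that the abelian category $\qgr(A)$ has many of the properties of the category of coherent sheaves on $\PP^1$.

Sisodia and Smith \cite{SS} computed the ordered group $K_0(\qgr(A))$. When the generators have degree one it is $\ZZ+\ZZ\theta\subset\mathbb R$ for a quadratic irrational $\theta$, and this is also the ordered $K_0$ of the irrational rotation algebra $\cA_\theta$. They pointed out the coincidence and left open whether $\qgr(A)$ and $\cA_\theta$ are related.

We show that they are. The non-commutative line has an algebra $B$ of continuous functions and a complex structure, and $\qgr(A)$ is exactly its category of holomorphic vector bundles. The group found in \cite{SS} is the topological $K$-theory of the line. For generators of degree one, $B$ is the AF algebra into which Pimsner and Voiculescu embedded $\cA_\theta$.

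\subsection{The case of two generators}
For $A=\CC[x_1,x_2]$ the construction in \S\ref{ss.cont} gives the continuous functions on the Riemann sphere. There a torsion sheaf is not a vector bundle, and the algebra of functions is neither simple nor AF. So our theorems fail for $g=2$.

\subsection{}
Beggs and Smith \cite[\S1.3]{BS} identify the lack of a GAGA principle as a basic gap between non-commutative projective geometry and the operator-algebraic geometry of Connes. Andersson \cite[Problem 1.1]{An} asks for graded algebras that satisfy such a principle.

The closest earlier results are those of Polishchuk and Schwarz on non-commutative tori \cite{PS,Po1,Po2}. Holomorphic bundles on $\cA_\theta$ form an abelian category, and for quadratic $\theta$ this category is $\qgr$ of an algebra built from the torus. Chan and Nyman \cite{CN} construct double covers of Piontkovski's lines by Polishchuk's curves; their construction is algebraic and does not give the lines an analytic structure. Holomorphic structures on the noetherian quantum projective line were introduced in \cite{KLS} and studied further in \cite{GLMPW,AKL}.

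\subsection{}
The C$^*$-algebra $C$ that we start from is known. It is the Cuntz--Pimsner algebra of a Temperley--Lieb subproduct system, studied by Habbestad and Neshveyev \cite{HN1,HN2} and in \cite{AGN}, and it is a linking algebra in the sense of Bichon, De Rijdt and Vaes \cite{BDV}. For generators of degree one, $B$ is the Vaes--Vergnioux boundary \cite{VV} of the dual of a free orthogonal quantum group; see \cite{HN1}. Our $\db$ is modelled on the action of a Chevalley generator of quantum $\mathfrak{sl}_2$ on the linking algebra. The proofs below use no quantum group theory.

\subsection{Regular algebras}
Fix $g\ge3$ and write $i':=g+1-i$. Fix integers $1\le d_1\le\dots\le d_g$, with greatest common divisor $1$, such that $d:=d_i+d_{i'}$ is independent of $i$. Fix real numbers $\lambda_i>0$ with $\lambda_i\lambda_{i'}=1$; they may all be $1$. For the rest of the paper
\[
A:=\frac{\CC\langle x_1,\dots,x_g\rangle}{(b)},\qquad b:=\sum_{i}\lambda_ix_ix_{i'},\qquad \deg x_i=d_i .
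\]
By Zhang \cite{Zh}, $A$ is a regular domain of global dimension two. Every non-noetherian regular $\CC$-algebra of global dimension two has, after rescaling its grading, the same category of graded modules as one of these algebras. So nothing is lost by this choice of $b$.

We use right modules; the opposite of $A$ has the same form as $A$. The category $\gr(A)$ of finitely presented graded modules is abelian \cite{Pi}. Its quotient by the finite-dimensional modules is $\qgr(A)$. We write $\cM$ for the image of a module $M$, and $\cO$ for the image of $A$.

Let $f(t):=t^d-\sum_it^{d_i}+1$ and let $\theta$ be its smallest positive root. The theorem of Sisodia and Smith \cite[Theorem 1.1]{SS} states that $[\cM]\mapsto f(t)\sum_n\dim(M_n)t^n$ is an isomorphism
\begin{equation}\label{eq.SS}
K_0(\qgr(A))\cong\ZZ[t^{\pm1}]/(f)
\end{equation}
taking the classes of objects onto $\{\bar p\mid p(\theta)>0\}\cup\{0\}$. In particular, $[\cM]=[\cN]$ if and only if $\dim M_n=\dim N_n$ for all $n\gg0$.

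\subsection{Continuous functions}\label{ss.cont}
Besides its grading by {\sf degree}, $A$ is graded by the {\sf length} of words. Declare the words to be an orthonormal basis of the free algebra, and identify $A$ with the orthogonal complement of $(b)$. Write $A_m$ for the part of degree $m$, $H_n$ for the part of length $n$, and $\cH$ for the Hilbert space completion of $A$. Left and right multiplication by $x_i$ are contractions $L_i$ and $R_i$ of $\cH$.

The C$^*$-algebra $\cT$ generated by the $L_i$ contains the compact operators. Let $C$ be the quotient of $\cT$ by the compact operators. Let $s_i\in C$ be the image of $L_i$, and let $s:A\to C$ be the homomorphism $x_i\mapsto s_i$. We will see that $s$ is injective. Degree and length define two circle actions on $C$. Let $C_n$ be the subspace of elements of degree $n$, and put
\[
C_*:=\bigoplus_{n\in\ZZ}C_n,\qquad B:=C_0 .
\]
Define $q\in(0,1)$ by $q+q^{-1}=\sum_i\lambda_i^2$. By (\ref{eq.wenzl}) below,
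\begin{equation}\label{eq.rel}
\sum_i\lambda_is_is_{i'}=0,\qquad \sum_is_is_i^*=1,\qquad s_i^*s_j+q\lambda_i\lambda_js_{i'}s_{j'}^*=\delta_{ij}.
\end{equation}

\subsection{Holomorphic bundles}
Let $\cP=\bigoplus\cP_n\subset C_*$ be the $*$-algebra generated by the $s_i$. Let $\sigma$ be the automorphism of $\cP$ that multiplies an element of length $\ell$ by $(-q)^{-\ell}$; here $s_i^*$ has length $-1$. The {\sf Dolbeault operator} $\db:\cP_n\to\cP_{n+d}$ is defined by
\begin{equation}\label{eq.dbar}
\db s_i=0,\qquad \db s_i^*=\lambda_is_{i'},\qquad \db(ac)=\db(a)c+\sigma(a)\db(c).
\end{equation}
It is well defined and closable by Proposition \ref{prop.main}. Let $D_n\subset C_n$ be the domain of its closure, and put $D:=\bigoplus_nD_n$. By Lemma \ref{lem.D}, $D$ is an algebra and $\sigma$ extends to a homomorphism $D\to C_*$.

The bimodule of {\sf $(0,1)$-forms} is $\Omega:=C_d$, where $D_0$ acts by $a\cdot\omega\cdot c=\sigma(a)\omega c$. Thus $\db:D_0\to\Omega$ is a derivation. If all $d_i=1$, then $\sigma$ is the identity on $D_0$.

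A {\sf holomorphic vector bundle} is a finitely generated projective right $D_0$-module $\cE$ with a {\sf connection}, that is, a linear map
\[
\nabla:\cE\to\cE\otimes_{D_0}\Omega\qquad\text{such that}\qquad\nabla(va)=\nabla(v)a+v\otimes\db a .
\]
These form a category $\Hol(A)$ whose morphisms are the module maps that commute with $\nabla$. For $M\in\gr(A)$ put
\[
\cM^{\an}:=(M\otimes_AD)_0,\qquad \nabla(m\otimes a):=m\otimes\db a,\qquad \cM^{\tp}:=(M\otimes_AC_*)_0 .
\]

\subsection{The main results and remarks}

\begin{thm}\label{thm.gaga}
The functor $\cM\mapsto\cM^{\an}$ is an equivalence of categories
\[
\qgr(A)\;\longrightarrow\;\Hol(A).
\]
It identifies $\Hom(\cO,\cM)$ and $\Ext^1(\cO,\cM)$ with the kernel and the cokernel of $\nabla$ on $\cM^{\an}$.
\end{thm}

\begin{thm}\label{thm.AF}
The algebra $B$ is a simple AF algebra with a unique tracial state. The functor $\cM\mapsto\cM^{\tp}$ induces an isomorphism of ordered groups
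\[
K_0(\qgr(A))\;\longrightarrow\;K_0(B).
\]
Every finitely generated projective $B$-module is isomorphic to some $\cM^{\tp}$, and $\cM^{\tp}\cong\cN^{\tp}$ if and only if $\dim M_n=\dim N_n$ for all $n\gg0$.
\end{thm}

\begin{thm}\label{thm.rot}
Let $\alpha$ be an irrational real number. Then $\cA_\alpha$ embeds unitally in $B$ if and only if $\alpha\in\ZZ[\theta]$. In particular $\cA_\theta$ embeds in $B$.

Suppose all $d_i=1$. Then $B$ is the Effros--Shen algebra of $\theta$, and there are unital embeddings
\[
\cA_\theta\longrightarrow B\longrightarrow\cA_\theta
\]
that induce isomorphisms of ordered $K_0$-groups. The functor $\cM\mapsto\cM^{\tp}\otimes_B\cA_\theta$, from $\qgr(A)$ to finitely generated projective $\cA_\theta$-modules, is exact, faithful and essentially surjective. It induces an isomorphism of ordered groups $K_0(\qgr(A))\cong K_0(\cA_\theta)$.
\end{thm}

\subsubsection{}
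Theorem \ref{thm.gaga} says that every coherent sheaf is a vector bundle and that every holomorphic vector bundle is algebraic. Hence $\Hol(A)$ is abelian. By \cite{Pi}, the Dolbeault cohomology of every holomorphic bundle is finite-dimensional. If all $d_i=1$, then by \cite{Mi} the category $\Hol(A)$ is derived equivalent to the representations of the Kronecker quiver with $g$ arrows. In that case the theorem also holds with smooth functions and smooth forms; see \S\ref{ss.smooth}.

\subsubsection{}
The real number that \cite{SS} attaches to $\cM$ is the trace of a projection over $B$, so it is the rank of the bundle $\cM^{\tp}$. The embeddings in Theorem \ref{thm.rot} are maps of C$^*$-algebras. We do not claim that they respect complex structures.

\subsection{}
The analytic input to Theorem \ref{thm.gaga} is the following result. It is essential that the constant in part (3) does not depend on the size of the matrix.

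\begin{prop}\label{prop.main}\
\begin{enumerate}
\item The formulas (\ref{eq.dbar}) define a linear map $\db:\cP\to\cP$, and its kernel is $A$.
\item For every $n$, the operator $\db:\cP_n\to C_{n+d}$ is closable.
\item For every $n>0$ there is a constant $K_n$ with the following property. If $\omega$ is a matrix of any size over $\cP_n$, there is a matrix $a$ over $\cP_{n-d}$ such that $\db a=\omega$ and $\|a\|+\|\sigma(a)\|\le K_n\|\omega\|$.
\end{enumerate}
\end{prop}

In \S\ref{sec.proj} we show that coherent sheaves give projective modules. In \S\ref{sec.gaga} we deduce Theorem \ref{thm.gaga} from Proposition \ref{prop.main}. Theorems \ref{thm.AF} and \ref{thm.rot} are proved in \S\ref{sec.AF}, which is independent of \S\ref{sec.gaga} and of the proposition. The proposition is proved in \S\ref{sec.dbar}.

\section{Coherent sheaves are vector bundles}\label{sec.proj}

\subsection{Notation}
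Put $[n]:=(q^{-n}-q^n)/(q^{-1}-q)$ and $\phi_n:=[n]/[n+1]$. Then $\phi_0=0$, the $\phi_n$ increase to $q$, and $[2]-\phi_n=\phi_{n+1}^{-1}$. We have
\[
\sum_i\lambda_iL_iL_{i'}=0=\sum_i\lambda_iR_{i'}R_i,
\]
and $\sum L_iL_i^*=\sum R_iR_i^*=1$ on $H_n$ for $n\ge1$. By \cite[Theorem 2.11]{HN2}, applied to $b$ and to $b$ written backwards, the following identities hold on $H_n$:
\begin{equation}\label{eq.wenzl}
L_i^*L_j=\delta_{ij}-\phi_n\lambda_i\lambda_jL_{i'}L_{j'}^*,\qquad
R_i^*R_j=\delta_{ij}-\phi_n\lambda_{i'}\lambda_{j'}R_{i'}R_{j'}^* .
\end{equation}
It follows that
\begin{equation}\label{eq.sum}
\sum_i\lambda_i^2R_i^*R_i=\phi_{n+1}^{-1}\ \text{ on }H_n,\qquad q\sum_i\lambda_i^2s_{i'}^*s_{i'}=1 .
\end{equation}
By (\ref{eq.rel}) and (\ref{eq.sum}), the $g\times2$ matrix $U$ whose $i^{\rm th}$ row is $(s_i^*,\;q^{1/2}\lambda_is_{i'})$ satisfies $UU^*=1$ and $U^*U=1$.

For a word $w$ we write $s_w:=s(w)$. For $N\ge1$, let $W_N$ be the set of words of degree $\ge N$ whose proper initial segments all have degree $<N$. Repeated use of $\sum s_is_i^*=1$ gives
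\begin{equation}\label{eq.WN}
\sum_{w\in W_N}s_ws_w^*=1 .
\end{equation}

\begin{lem}\label{lem.inv}
The positive contractions $R_i^*R_i$ and $s_i^*s_i$ are invertible. So is the $2\times2$ matrix $G:=(s_i^*s_j)_{i,j\in\{1,g\}}$, which is also a positive contraction.
\end{lem}

\begin{proof}
If $i=i'$, then $\lambda_i=1$. Otherwise $\lambda_i^2+\lambda_i^{-2}<q+q^{-1}$, because $g\ge3$. In both cases $q\lambda_i^2<1$, and the first claim follows from (\ref{eq.wenzl}) and (\ref{eq.rel}).

We have $G=1-vv^*$, where $v$ is the column $(q^{1/2}\lambda_is_{i'})_{i\in\{1,g\}}$. Since $2\notin\{1,g\}$, (\ref{eq.sum}) gives $v^*v\le1-q\lambda_2^2s_{2'}^*s_{2'}$. Hence $\|v\|<1$.
\end{proof}

Let $y:=(G^{-1})_{11}s_1^*+(G^{-1})_{1g}s_g^*\in C_{-d_1}$. Then
\begin{equation}\label{eq.y}
ys_1=1\qquad\text{and}\qquad ys_g=0 .
\end{equation}
A graded subalgebra $S\subset C_*$ is {\sf admissible} if it contains $\cP$, the elements $(s_i^*s_i)^{-1}$, and the entries of $G^{-1}$. For example, $C_*$ is admissible.

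\begin{lem}\label{lem.strong}
An admissible algebra $S$ is strongly graded. Hence $\cE\mapsto\cE\otimes_{S_0}S$ is an equivalence from $S_0$-modules to graded $S$-modules.
\end{lem}

\begin{proof}
Each $s_v$ has a homogeneous left inverse $y_v$ in $S$. Fix $n\in\ZZ$. Since the $d_i$ have greatest common divisor $1$, we can choose $N$ so that for each $w\in W_N$ there is a word $v=v(w)$ of degree $\deg w-n$. Then $1=\sum_w(s_wy_v)(s_vs_w^*)\in S_nS_{-n}$. The second statement is Dade's theorem.
\end{proof}

\subsection{}
The next lemma is in the spirit of Kerner's vanishing results for modules over wild hereditary algebras \cite{Ke}.

\begin{lem}\label{lem.inj}
Let $M\in\gr(A)$. For $m\gg0$, multiplication by each $x_j$ is injective on $M_m$.
\end{lem}

\begin{proof}
The homology of the complex
\[
0\to M_{m-d}\to\bigoplus_iM_{m-d_i}\to M_m\to0,\qquad \eta\mapsto(\lambda_{i'}\eta x_{i'})_i,\quad(\xi_i)_i\mapsto\sum_i\xi_ix_i,
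\]
is $\Tor^A_*(M,\CC)_m$. As $A$ is coherent, it vanishes for $m\gg0$. Put
\[
Z_j(m):=\{\xi\in M_m\mid\xi x_j=0\},\qquad Z'_j(m):=\bigcap_{i\ne j}Z_i(m).
\]
For $m\ge m_0$, say, exactness has two consequences. First, $\eta\mapsto\eta x_{j'}$ is an isomorphism $Z'_{j'}(m-d_{j'})\to Z_j(m)$. Second, no non-zero element of $M_m$ is killed by all the generators. So the sum of the subspaces $Z'_i(m)$ is direct: if $\sum\eta_i=0$ with $\eta_i\in Z_i'(m)$, then $\eta_ix_i=0$, whence $\eta_i=0$. Since $Z'_i(m)\subset Z_j(m)$ for $i\ne j$,
\[
\dim Z'_{j'}(m-d_{j'})\;\ge\;\sum_{i\ne j}\dim Z'_i(m).
\]
Put $z_m:=\sum_i\dim Z'_i(m)$. Summing over $j$ and over $m_0\le m\le m_1$ gives
\[
\sum_{m=m_0-d}^{m_1}z_m\;\ge\;(g-1)\sum_{m=m_0}^{m_1}z_m .
\]
Since $g-1\ge2$, the sums $\sum_{m=m_0}^{m_1}z_m$ are bounded independently of $m_1$. Hence $z_m=0$ for $m\gg0$, and so $Z_j(m)=0$ for $m\gg0$.
\end{proof}

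\subsection{A presentation of $M_{\ge N}$}\label{ss.pres}
Let $M\in\gr(A)$. Choose $N$ so large that $M$ has generators and relations of degree $<N$ and that Lemma \ref{lem.inj} applies for all $m\ge N-d$. Define finitely generated free modules
\[
F_0:=\bigoplus_{i=1}^g\ \bigoplus_{m=N-d_i}^{N-1}M_m\otimes x_i\otimes A,\qquad
F_1:=\bigoplus_{m=N-d}^{N-1}M_m\otimes b\otimes A .
\]
Define $\mu:F_0\to M_{\ge N}$ by $\mu(\xi\otimes x_i\otimes c)=\xi x_ic$. Define $\kappa:F_1\to F_0$, for $\xi\in M_m$, by
\[
\kappa(\xi\otimes b\otimes c):=\sum_{i:\,m+d_i\ge N}\lambda_i\,\xi\otimes x_i\otimes x_{i'}c\;+\sum_{i:\,m+d_i<N}\lambda_i\,\xi x_i\otimes x_{i'}\otimes c .
\]

\begin{lem}\label{lem.pres}
The sequence $F_1\xrightarrow{\kappa}F_0\xrightarrow{\mu}M_{\ge N}\to0$ is exact.
\end{lem}

\begin{proof}
Let $T$ be the free algebra. Write $M=\tilde M/I$, where $\tilde M$ is the free $T$-module on the generators of $M$. Cutting each word at the letter where its degree first reaches $N$ gives
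\[
\tilde M_{\ge N}=\bigoplus_{i}\bigoplus_{m=N-d_i}^{N-1}\tilde M_m\otimes x_i\otimes T .
\]
The space $I_{\ge N}$ is spanned by elements $rv$ and $ubv$, where $r$ is a relation of $M$, $u\in\tilde M$ is homogeneous, and $v$ is a word. The elements $rv$, together with the $ubv$ having $\deg u<N-d$, span $\bigoplus I_m\otimes x_i\otimes T$. The $ubv$ having $\deg u\ge N$ span $\bigoplus\tilde M_m\otimes x_i\otimes(b)$. The quotient of $\tilde M_{\ge N}$ by these two subspaces is $F_0$, and the remaining elements $ubv$ span the image of $\kappa$.
\end{proof}

Let $S$ be admissible. We also write $\kappa$ and $\mu$ for the maps obtained by applying $-\otimes_AS$. For $N-d_1\le m<N$ choose a linear map $\rho:M_m\to M_{m-d_g}$ such that $\rho(\xi x_g)=\xi$. Define $\Lambda:F_0\otimes_AS\to F_1\otimes_AS$ by
\[
\Lambda(\xi\otimes x_i\otimes c):=\begin{cases}\lambda_1\,\rho(\xi)\otimes b\otimes c&\text{if }i=1,\\ \lambda_1\,\xi\otimes b\otimes yc&\text{if }i=g,\\0&\text{otherwise.}\end{cases}
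\]

\begin{lem}\label{lem.split}
We have $\Lambda\kappa=1+J$ with $J^{d+1}=0$.
\end{lem}

\begin{proof}
Let $\xi\in M_m$. Only the terms $i=g$ and $i=1$ of $\kappa(\xi\otimes b\otimes c)$ survive $\Lambda$. The term $i=g$ contributes $\xi\otimes b\otimes c$, whichever of the two sums it lies in. The term $i=1$ contributes
\[
J(\xi\otimes b\otimes c)=\begin{cases}\lambda_1^2\,\xi x_1\otimes b\otimes yc&\text{if }m<N-d_1,\\ \lambda_1^2\,\rho(\xi)\otimes b\otimes s_gc&\text{if }m\ge N-d_1.\end{cases}
\]
In the second case $\rho(\xi)$ has degree $m-d_g<N-d_1$, so another application of $J$ gives $0$ because $ys_g=0$. In the first case $J$ raises $m$ by $d_1$, so the second case is reached after at most $d-1$ steps.
\end{proof}

\begin{prop}\label{prop.proj}
Let $S$ be admissible. The functor $-\otimes_AS$ is exact on $\gr(A)$, it kills the finite-dimensional modules, and its values are finitely generated graded projective $S$-modules. The map $\mu$ restricts to an isomorphism $\ker\Lambda\to M\otimes_AS$. The maps $s:A\to C$ and $\kappa:F_1\to F_0$ are injective.
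\end{prop}

\begin{proof}
The minimal free resolution of $\CC_A$ is given by the column $(\lambda_ix_{i'})$ and the row $(x_i)$. It becomes split exact over $S$ because $U$ is unitary. So $\Tor_*^A(-,S)$ vanishes on finite-dimensional modules, and it takes the same values on $M$ and on $M_{\ge N}$.

By Lemma \ref{lem.split}, $(1+J)^{-1}\Lambda$ is a left inverse of $\kappa$ over $S$. By Lemma \ref{lem.pres}, it follows that $\Tor_1^A(M,S)=0$ and that $M\otimes_AS$ is isomorphic to the direct summand $\ker\Lambda$ of $F_0\otimes_AS$.

If $\xi\in A$ is homogeneous and non-zero, left multiplication by $\xi$ is injective on the domain $A$. By exactness, left multiplication by $s(\xi)$ is injective on $S$, so $s(\xi)\ne0$. Thus $s$ is injective. Hence $F_1$ embeds in $F_1\otimes_AS$, and $\kappa$ is injective on $F_1$.
\end{proof}

\section{Proof of Theorem \ref{thm.gaga} modulo Proposition \ref{prop.main}}\label{sec.gaga}

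We apply $\db$ and $\sigma$ to matrices entry by entry.

\begin{lem}\label{lem.D}\
\begin{enumerate}
\item The map $\sigma$ extends to maps $D_n\to C_n$ that are continuous for the graph norm $\|a\|+\|\db a\|$. The space $D$ is an algebra, $\sigma:D\to C_*$ is a homomorphism, and the product rule in (\ref{eq.dbar}) holds on $D$.
\item If $n>-d$, the kernel of $\db$ on $D_n$ is $A_n$.
\item If $n>0$, every matrix $\omega$ over $C_n$ equals $\db a$ for a matrix $a$ over $D_{n-d}$ with $\|a\|+\|\sigma(a)\|\le2K_n\|\omega\|$.
\item Let $z$ be the matrix of a degree-preserving endomorphism of a finitely generated graded free $D$-module. If $\|z\|<1$ and $\|\sigma(z)\|<1$, then $1-z$ is invertible over $D$.
\item $D$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n>-d$ and $a\in\cP_n$. By Proposition \ref{prop.main}, $a=a'+\xi$ with $\xi\in A_n$ and $\|a'\|+\|\sigma(a')\|\le K_{n+d}\|\db a\|$. Since $A_n$ is finite-dimensional, $\sigma$ is bounded for the graph norm on $\cP_n$. Also, the distance from $a$ to $A_n$ is at most $K_{n+d}\|\db a\|$. This inequality passes to $D_n$ and proves (2).

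If $n\le-d$, apply the bound on $\sigma$ to $s_1^ka$ for a fixed large $k$. Left multiplication by $s_1^k$ is bounded below, and it commutes with $\sigma$ and $\db$ up to a non-zero scalar. So $\sigma$ is bounded for the graph norm on every $\cP_n$. The rest of (1) follows by taking limits in (\ref{eq.dbar}).

For (3), write $\omega=\sum_k\omega_k$ with $\omega_k$ over $\cP_n$ and $\sum\|\omega_k\|\le2\|\omega\|$, and solve for each $\omega_k$. For (4), the formula $\db(z^k)=\sum_{i}\sigma(z)^i\,\db(z)\,z^{k-1-i}$ shows that $\sum z^k$ converges in the graph norm. For (5), apply (4) to $z=1-s_i^*s_i$ and $z=1-G$. These are fixed by $\sigma$, and they have norm $<1$ by Lemma \ref{lem.inv}.
\end{proof}

\subsection{Graded bundles}
Let $\Omega_*$ be $C_*(d)$, with $D$ acting on the left through $\sigma$. A connection on a $D_0$-module $\cE$ extends uniquely to a connection
\[
\nabla:\cE_*\to\cE_*\otimes_D\Omega_*,\qquad\nabla(v\otimes a)=\nabla(v)a+v\otimes\db a,
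\]
on $\cE_*:=\cE\otimes_{D_0}D$. By Lemma \ref{lem.strong}, we may therefore regard $\Hol(A)$ as the category of finitely generated graded projective $D$-modules with a degree-preserving connection. We do so in this section. Then $\cM^{\an}=M\otimes_AD$, and its connection is well defined because $\db(\xi a)=\sigma(\xi)\db a$ for $\xi\in A$.

By Proposition \ref{prop.proj}, $\cM\mapsto\cM^{\an}$ is a well-defined functor $\qgr(A)\to\Hol(A)$. It takes exact sequences to exact sequences of modules.

The elements of $\ker\nabla\subset\cE_*$ are the {\sf holomorphic sections}. They form a graded right $A$-module.

\begin{prop}\label{prop.ff}
The natural map $M\to\ker(\nabla|\cM^{\an})$ is bijective in all large degrees. The functor $\cM\mapsto\cM^{\an}$ is fully faithful.
\end{prop}

\begin{proof}
The sequence $0\to F_1\otimes_AD\to F_0\otimes_AD\to\cM^{\an}\to0$ is split exact as a sequence of modules, so it stays exact after applying $-\otimes_D\Omega_*$. By Lemma \ref{lem.D}(2) and (3), in each large degree the connection on $F_i\otimes_AD$ is surjective with kernel $F_i$. The snake lemma gives the first claim.

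A morphism $\cM\to\cN$ is represented by a map $\varphi:M_{\ge n}\to N$. If $\varphi^{\an}=0$, the first claim shows that $\varphi$ vanishes in large degrees. So the functor is faithful. A morphism $\psi:\cM^{\an}\to\cN^{\an}$ preserves holomorphic sections, so it restricts to an $A$-module map $\varphi:M_{\ge n}\to N$ for $n\gg0$. Since $M_{\ge n}$ generates $\cM^{\an}$ over $D$, we have $\varphi^{\an}=\psi$.
\end{proof}

\subsection{}
In the classical proof of the Koszul--Malgrange theorem, one makes the connection form small by dilating a coordinate; see \cite[\S2.2]{DK}. Here the row $(s_w)_{w\in W_N}$ plays the role of the dilation, and it does so globally.

\begin{prop}\label{prop.gen}
Every holomorphic vector bundle $\cE_*$ is generated, as a $D$-module, by finitely many homogeneous holomorphic sections.
\end{prop}

\begin{proof}
Choose $\cE'$ with $\cE\oplus\cE'\cong D_0^r$. Compressing $\db$ by the idempotent that defines $\cE'$ gives a connection on $\cE'$. The projection $\cE\oplus\cE'\to\cE$ is then a morphism in $\Hol(A)$. So we may assume that $\cE_*=D^r$ and $\nabla=\db+\omega$, where $\omega\in M_r(C_d)$.

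Consider the block row
\[
u:=(s_w1_r)_{w\in W_N}\;:\;F:=\bigoplus_{w\in W_N}D(-\deg w)^r\longrightarrow D^r .
\]
Then $\db u=0$, and $uu^*=1$ by (\ref{eq.WN}). Put $\omega':=\sigma(u^*)\,\omega\,u$. The map $\sigma$ multiplies $s_w^*$ by $(-q)^{\ell}$, where $\ell$ is the length of $w$, and $\ell\ge N/d_g$. Therefore
\[
\|\omega'\|\le q^{N/d_g}\|\omega\| .
\]

The words in $W_N$ have degrees in $[N,N+d_g)$. So a matrix that defines a map $F\to F\otimes_D\Omega_*$ consists of at most $d_g^2$ blocks, each having its entries in a single $C_n$ with $0<n<2d$. Apply Lemma \ref{lem.D}(3) to each block. This gives a constant $K$, independent of $N$, such that every such matrix $\beta$ equals $\db a$ for some endomorphism $a$ of $F$ with $\|a\|+\|\sigma(a)\|\le K\|\beta\|$.

Choose $N$ so that $K\|\omega'\|\le1/3$. Put $\gamma_0:=1$, and choose endomorphisms $\gamma_k$ of $F$ recursively so that
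\[
\db\gamma_{k+1}=-\omega'\gamma_k,\qquad\|\gamma_{k+1}\|+\|\sigma(\gamma_{k+1})\|\le\tfrac13\|\gamma_k\| .
\]
The series $\gamma:=\sum\gamma_k$ converges in the graph norm, and $\db\gamma=-\omega'\gamma$. Both $\gamma-1$ and $\sigma(\gamma)-1$ have norm at most $1/2$, so $\gamma$ is invertible over $D$ by Lemma \ref{lem.D}(4). Finally,
\[
\db(u\gamma)+\omega u\gamma\;=\;-\sigma(u)\sigma(u^*)\,\omega u\gamma+\omega u\gamma\;=\;0 .
\]
Thus the columns of $u\gamma$ are holomorphic sections. They generate $D^r$ because $u\gamma$ has the right inverse $\gamma^{-1}u^*$.
\end{proof}

\subsection{The proof of Theorem \ref{thm.gaga} modulo Proposition \ref{prop.main}}
By Proposition \ref{prop.ff}, the functor is fully faithful. Let $\cE_*$ be a holomorphic bundle. Proposition \ref{prop.gen} gives a surjective morphism $\cN_0^{\an}\to\cE_*$, where $\cN_0$ is a finite direct sum of objects $\cO(n)$. This surjection splits as a module map. So its kernel is finitely generated, projective and stable under $\nabla$; that is, it is a holomorphic bundle.

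Applying Proposition \ref{prop.gen} to the kernel gives morphisms $\cN_1^{\an}\to\cN_0^{\an}\to\cE_*\to0$ that form an exact sequence of modules. The first map is $\varphi^{\an}$ for some $\varphi:\cN_1\to\cN_0$. By exactness of the functor, $\cE_*\cong(\operatorname{coker}\varphi)^{\an}$. This isomorphism respects connections, since both are induced from $\cN_0^{\an}$. Hence the functor is an equivalence.

An exact faithful functor reflects exactness, so the exact sequences in $\Hol(A)$ are those that are exact as sequences of modules. We now return to degree zero. A morphism $\cO^{\an}=D_0\to\cE$ is an element of $\ker\nabla$. An extension of $D_0$ by $\cE$ splits as a module, and it is then determined by $\nabla(1)\in\cE\otimes_{D_0}\Omega$, which can be any element. Changing the splitting by $v\in\cE$ adds $\nabla v$ to this element. So $\Ext^1(\cO^{\an},\cE)\cong\operatorname{coker}\nabla$. \hfill$\square$

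\subsection{Smooth bundles}\label{ss.smooth}
Suppose all $d_i=1$, so that $\sigma$ is a scalar on each $D_n$. Let $D^\infty$ be the set of $a\in D$ such that $\db^ka\in D$ for all $k$. It is a graded subalgebra. Theorem \ref{thm.gaga} remains true with $D^\infty_0$ in place of $D_0$ and $D^\infty_2$ in place of $\Omega$.

Indeed, suppose a homogeneous matrix $\gamma$ over $D^\infty$ is invertible over $D$. The formula $\db(\gamma^{-1})=-\sigma(\gamma^{-1})\db(\gamma)\gamma^{-1}$ shows by induction that $\gamma^{-1}$ is a matrix over $D^\infty$. Hence $D^\infty$ is admissible. Also, if $\omega$ and $\omega'$ are over $D^\infty$, then every solution over $D$ of $\db a=\omega$ or of $\db\gamma=-\omega'\gamma$ is over $D^\infty$, again by induction. With these remarks the proofs above apply unchanged.

\section{Proofs of Theorems \ref{thm.AF} and \ref{thm.rot}}\label{sec.AF}

\subsection{}
Define $\nu:A\otimes C\to C$ by $\nu(\xi\otimes c)=s(\xi)c$. On the Hilbert $C$-modules $H_n\otimes C$ and $A_m\otimes C$ we have $\nu\nu^*=\sum s_ws_w^*$, summed over the words of length $n$, respectively of degree $m$. So $\nu$ is a coisometry on $H_n\otimes C$, and by (\ref{eq.WN}) it is a contraction on $A_m\otimes C$.

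Part (1) of the next lemma is due to Habbestad and Neshveyev \cite{HN1}. We include its proof because one formula gives both parts.

\begin{lem}\label{lem.asym}
Let $T\in\cT$ be homogeneous for the degree, with image $a\in C$. Then
\begin{enumerate}
\item $T$ commutes with $R_j$ and $R_j^*$ modulo compact operators;
\item the norm of $a\nu-\nu(T\otimes1)$ on $A_m\otimes C$ tends to $0$ as $m\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L_\xi$ for left multiplication by $\xi\in H_n$, where $n\ge1$. We claim that on $H_r$
\begin{equation}\label{eq.normal}
L_i^*L_\xi=L_{L_i^*\xi}+(-1)^n\frac{[r]}{[r+n]}\,\lambda_iL_{i'}\sum_k\lambda_kL_{R_k^*\xi}L_{k'}^* .
\end{equation}
For $n=1$ this is (\ref{eq.wenzl}). For $n\ge2$, put $\xi_j:=L_j^*\xi$. Then $L_\xi=\sum_jL_jL_{\xi_j}$, so (\ref{eq.wenzl}) gives
\[
L_i^*L_\xi=L_{\xi_i}-\phi_{r+n-1}\lambda_iL_{i'}\sum_j\lambda_jL_{j'}^*L_{\xi_j}.
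\]
Expand $L_{j'}^*L_{\xi_j}$ by induction. The first terms cancel because $\sum_j\lambda_jL_{j'}^*L_j^*=0$. The second terms give (\ref{eq.normal}) because $\sum_jx_j\cdot R_k^*\xi_j=R_k^*\xi$.

Apply (\ref{eq.normal}) to $x_j\in H_1$. It shows that $L_i^*R_j-R_jL_i^*$ has norm $O(1/[n+1])$ on $H_n$, so this operator is compact. Since $L_i$ commutes with $R_j$, (1) follows.

The operators that satisfy (2) are closed under products, and under sums and norm limits in a fixed degree. The operator $L_i$ satisfies (2) exactly. For $L_i^*$, let $r\to\infty$ in (\ref{eq.normal}). On $H_n\otimes C$ this gives
\[
s_i^*\nu-\nu(L_i^*\otimes1)=(-q)^n\lambda_is_{i'}\,\nu\sum_k\lambda_kR_k^*\otimes s_{k'}^* ,
\]
which has norm $O(q^n)$. Elements of $A_m$ involve only lengths $n\ge m/d_g$, so the norm on $A_m\otimes C$ is $O(q^{m/d_g})$.
\end{proof}

\begin{prop}\label{prop.AF}
For $N\gg0$ there are unital finite-dimensional C$^*$-subalgebras $B_N\subset B$ with the following properties.
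\begin{enumerate}
\item For every $a\in B$, the distance from $a$ to $B_N$ tends to $0$ as $N\to\infty$.
\item For every projection $p\in B_N$, there is an $\cM\in\qgr(A)$ with $pB\cong\cM^{\tp}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply \S\ref{ss.pres} with $M=A$, $S=C_*$ and $\rho=(R_g^*R_g)^{-1}R_g^*$. The maps $\mu$, $\kappa$ and $\Lambda$ are matrices over $C_*$. We regard them as adjointable maps of Hilbert $C$-modules. Each has a bounded number of blocks, and the norms of the blocks are bounded independently of $N$. By Lemma \ref{lem.split}, the norm of $(1+J)^{-1}$ is also bounded independently of $N$.

Let $e:=1-y^*(yy^*)^{-1}y\in B$. This is the projection onto the kernel of left multiplication by $y$. Then
\[
\ker\Lambda=\bigoplus_{i}\bigoplus_{m=N-d_i}^{N-1}V_{m,i}\otimes x_i\otimes Y_i ,
\]
where $V_{m,1}=A_m\cap\ker R_g^*$ and $Y_g=eC$, while $V_{m,i}=A_m$ for $i\ne1$ and $Y_i=C$ for $i\ne g$.

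By (\ref{eq.WN}), $\mu\mu^*=1$. So the isomorphism $\Theta:=\mu|_{\ker\Lambda}:\ker\Lambda\to C$ of Proposition \ref{prop.proj} has inverse $\bigl(1-\kappa(1+J)^{-1}\Lambda\bigr)\mu^*$. Hence the spectrum of $\Theta^*\Theta$ lies in an interval $[\varepsilon,1]$, with $\varepsilon>0$ independent of $N$. The unitary $U_N:=\Theta(\Theta^*\Theta)^{-1/2}$ preserves degrees, so
\[
B_N:=U_N\Bigl(\bigoplus_{m,i}\End(V_{m,i})\otimes1\Bigr)U_N^*
\]
is a unital finite-dimensional C$^*$-subalgebra of $B$.

Let $a\in B$ be self-adjoint, and lift it to a self-adjoint $T\in\cT$ of degree zero. Let $a_N$ be the direct sum of the compressions of $T$ to the spaces $V_{m,i}$, acting on $\ker\Lambda$. By Lemma \ref{lem.asym}(1), $T$ commutes modulo compact operators with the projection $1-R_g\rho$ onto $\ker R_g^*$. Since $\Theta(\xi\otimes x_i\otimes c)=\nu(\xi\otimes s_ic)$, Lemma \ref{lem.asym}(2) now gives
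\[
\|a\Theta-\Theta a_N\|\to0\qquad\text{as }N\to\infty .
\]
Taking adjoints, we see that the commutator of $a_N$ with $\Theta^*\Theta$ tends to $0$. So does its commutator with $(\Theta^*\Theta)^{-1/2}$, because $x^{-1/2}$ is a uniform limit of polynomials on $[\varepsilon,1]$. Hence $\|a-U_Na_NU_N^*\|\to0$, which proves (1).

If $p\in B_N$ is a projection, then $pC_*$ is isomorphic to a direct sum of shifts of $C_*$ and $eC_*$. By (\ref{eq.y}), $C_*=s_1C_*\oplus eC_*$, so $eC_*\cong(A/x_1A)\otimes_AC_*$. This proves (2).
\end{proof}

\subsection{The proof of Theorem \ref{thm.AF}}
By Proposition \ref{prop.AF}(1) and Bratteli's local criterion \cite[Theorem 2.2]{Br}, $B$ is AF. By Proposition \ref{prop.proj} and Lemma \ref{lem.strong}, $\cM\mapsto\cM^{\tp}$ is an exact functor to finitely generated projective $B$-modules. So it induces a positive homomorphism $\iota:K_0(\qgr(A))\to K_0(B)$.

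Over a unital AF algebra, every finitely generated projective module is a direct sum of modules $pB$ with $p\in B$ a projection. Such a $p$ is close to, hence equivalent to, a projection in some $B_N$. By Proposition \ref{prop.AF}(2), every finitely generated projective module is therefore of the form $\cM^{\tp}$. Thus $\iota$ maps the positive cone onto the positive cone.

We show that $\iota$ is injective. Restricting lifts to the spaces $A_m$ embeds $B$ in the C$^*$-algebra $\prod_m\End(A_m)/\bigoplus_m\End(A_m)$. An idempotent matrix over $B$ lifts to a sequence of idempotents, whose ranks are well defined for $m\gg0$. This gives a homomorphism $\chi:K_0(B)\to\prod_m\ZZ/\bigoplus_m\ZZ$.

By Lemma \ref{lem.strong} there are a row $u$ over $C_n$ and a column $v$ over $C_{-n}$, of some size $r$, with $uv=1$. The idempotent $vu$ represents $C_n=\cO(n)^{\tp}$. Lifts of $v$ and $u$ give maps $A_{m+n}\to A_m^r\to A_{m+n}$ whose composite tends to the identity. So $\chi\iota[\cO(n)]$ is the sequence $(\dim A_{m+n})_m$. The classes $[\cO(n)]$ generate $K_0(\qgr(A))$, so $\chi\iota[\cM]=(\dim M_m)_m$ for all $M$. By (\ref{eq.SS}), $\chi\iota$ is injective.

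Hence $\iota$ is an isomorphism of ordered groups. Projective modules over an AF algebra are determined by their classes in $K_0$, which gives the last statement of the theorem.

By (\ref{eq.SS}), every non-zero positive element of $K_0(B)$ is an order unit, and $\bar p\mapsto p(\theta)$ is the only state on $K_0(B)$. For a unital AF algebra, ideals correspond to order ideals of $K_0$ and tracial states to states on $K_0$. So $B$ is simple and has a unique tracial state. \hfill$\square$

\subsection{The proof of Theorem \ref{thm.rot}}
We use three known facts.
\begin{enumerate}
\item[(a)] For irrational $\alpha$, the algebra $\cA_\alpha$ is simple and has a unique tracial state. This trace identifies $K_0(\cA_\alpha)$ with the ordered group $\ZZ+\ZZ\alpha$, and projective $\cA_\alpha$-modules satisfy cancellation \cite{PV,R1,R2}.
\item[(b)] The algebra $\cA_\alpha$ embeds unitally in the Effros--Shen algebra $E_\alpha$ \cite{PV}. This is the simple unital AF algebra whose ordered $K_0$-group is $\ZZ+\ZZ\alpha$, with order unit $1$ \cite{ES}.
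\item[(c)] Unital AF algebras are classified by their ordered $K_0$-groups with order unit. If $E$ is a unital AF algebra and $E'$ is a unital C$^*$-algebra with cancellation, then every positive unital homomorphism $K_0(E)\to K_0(E')$ is induced by a unital $*$-homomorphism; see \cite{El} and \cite[Chapter 7]{RLL}.
\end{enumerate}

The trace of $B$ maps $K_0(B)$ onto $\ZZ[\theta^{\pm1}]$, which equals $\ZZ[\theta]$ because $f(0)=1$. If $\cA_\alpha$ embeds unitally in $B$, then $\alpha\in\ZZ[\theta]$ by (a). Conversely, suppose $\alpha=p(\theta)$ with $p\in\ZZ[t]$. By (\ref{eq.SS}), the map $m+n\alpha\mapsto m+n\bar p$ is a positive unital homomorphism $K_0(E_\alpha)\to K_0(B)$. By (b) and (c) we get unital maps $\cA_\alpha\to E_\alpha\to B$, and they are injective by simplicity. This applies to $\alpha=\theta$, which is irrational because it is an algebraic integer in $(0,1)$.

Suppose all $d_i=1$. Then $f=t^2-gt+1$ is irreducible, so $K_0(B)=\ZZ+\ZZ\theta$ and $B\cong E_\theta$. By (a) and (c), $B$ embeds unitally in $\cA_\theta$. Both embeddings preserve the traces, so both induce the identity on $\ZZ+\ZZ\theta$.

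The functor $\cM\mapsto\cM^{\tp}\otimes_B\cA_\theta$ is exact because short exact sequences of projective modules split. By Theorem \ref{thm.AF}, it induces an isomorphism of ordered $K_0$-groups. It is then essentially surjective, by cancellation. A non-zero object has non-zero class, so its image is non-zero. An exact functor with this property is faithful. \hfill$\square$

\section{Proof of Proposition \ref{prop.main}}\label{sec.dbar}

\subsection{}
We first define $\db$ on the universal $*$-algebra $\tilde\cP$ with generators $s_i$ and relations (\ref{eq.rel}). We then show that $\tilde\cP=\cP$. The estimate is obtained by solving $\db a=\omega$ one step at a time, removing one $s$ and one $s^*$ from $\omega$ at each step.

The algebra $\tilde\cP$ is graded by degree and by length, so $\sigma$ is defined on it. It contains $A$, by Proposition \ref{prop.proj}. The second identity in (\ref{eq.sum}) holds in $\tilde\cP$, since it follows from (\ref{eq.rel}). The rules (\ref{eq.dbar}) kill the first relation in (\ref{eq.rel}), and they give
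\begin{align*}
\db\Bigl(\sum\lambda_is_{i'}^*s_i^*\Bigr)&=\sum s_is_i^*-q\sum\lambda_i^2s_{i'}^*s_{i'}=0,\\
\db\Bigl(\sum s_is_i^*\Bigr)&=-q^{-1}\sum\lambda_is_is_{i'}=0,\\
\db\bigl(s_i^*s_j+q\lambda_i\lambda_js_{i'}s_{j'}^*\bigr)&=\lambda_is_{i'}s_j-\lambda_is_{i'}s_j=0 .
\end{align*}
So $\db$ is well defined on $\tilde\cP$. It raises degree by $d$ and length by $2$.

\subsection{Four operators}
Define a linear map $\Psi:\Hom(H_k,H_j)\to\tilde\cP$ by $\Psi(|\xi\rangle\langle\eta|):=s(\xi)s(\eta)^*$. For $X\in\Hom(H_k,H_j)$, and with $H_{-1}:=0$, put
\begin{align*}
\mP X&:=\sum_iR_iXR_i^*&&\in\Hom(H_{k+1},H_{j+1}),\\
\mT X&:=\phi_k\sum_i\lambda_i^2R_i^*XR_i&&\in\Hom(H_{k-1},H_{j-1}),\\
\mE X&:=\sum_i\lambda_iR_{i'}XR_i&&\in\Hom(H_{k-1},H_{j+1}),\\
\mF X&:=\sum_i\lambda_{i'}R_{i'}^*XR_i^*&&\in\Hom(H_{k+1},H_{j-1}).
\end{align*}
The operators $\mP$ and $\mT$ preserve degree, $\mE$ raises it by $d$, and $\mF$ lowers it by $d$. Put $c_k:=1+q^2+\dots+q^{2k-2}$.

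\begin{lem}\label{lem.ops}
Let $X\in\Hom(H_k,H_j)$. Then
\begin{enumerate}
\item $\Psi(\mP X)=\Psi(X)$;
\item $\db\Psi(X)=(-q)^{-j}c_k\Psi(\mE X)$;
\item if $j\ge1$, then $X=\mE\mF X+\mP\mT X$.
\end{enumerate}
Every element of $\tilde\cP$ that is homogeneous for the length is of the form $\Psi(X)$.
\end{lem}

\begin{proof}
Part (1) is the relation $\sum s_is_i^*=1$. The last statement follows from (1) and from the third relation in (\ref{eq.rel}), which moves each $s_i^*$ to the right.

For (2), it suffices to show that for $\eta\in H_k$
\[
\db\bigl(s(\eta)^*\bigr)=c_k\sum_i\lambda_is_{i'}s(R_i^*\eta)^* .
\]
This is clear for $k\le1$. For $k\ge2$, write $s(\eta)^*=\sum_is_i^*s(R_i^*\eta)^*$. By induction,
\[
\db\bigl(s(\eta)^*\bigr)=\sum_i\lambda_is_{i'}s(R_i^*\eta)^*-qc_{k-1}\sum_{i,l}\lambda_l\,s_i^*s_{l'}\,s(R_l^*R_i^*\eta)^* .
\]
Substitute $s_i^*s_{l'}=\delta_{il'}-q\lambda_i\lambda_{l'}s_{i'}s_l^*$. The terms with $\delta_{il'}$ cancel, because $\sum_l\lambda_lR_l^*R_{l'}^*=0$. The other terms add up to $q^2c_{k-1}\sum_i\lambda_is_{i'}s(R_i^*\eta)^*$, and $1+q^2c_{k-1}=c_k$.

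For (3), we have $\mE\mF X=\sum_{i,l}\lambda_i\lambda_{l'}R_{i'}R_{l'}^*XR_l^*R_i$. Replacing $R_l^*R_i$ by its expression in (\ref{eq.wenzl}) gives $X-\mP\mT X$.
\end{proof}

\begin{lem}\label{lem.ker}
The kernel of $\db$ on $\tilde\cP$ is $A$.
\end{lem}

\begin{proof}
The conjugate-linear anti-automorphism $\tau$ of the free algebra with $\tau(x_i)=\lambda_ix_{i'}$ fixes $b$, so it acts on $A$. Identify $\Hom(H_k,H_j)$ with $H_j\otimes H_k$ by $|\xi\rangle\langle\eta|\mapsto\xi\otimes\tau(\eta)$. Then
\[
\mP(\xi\otimes\zeta)=\sum_i\lambda_i\,\xi x_i\otimes x_{i'}\zeta .
\]
Since $b$ is the only relation of $A$, the image of $\mP$ in $H_j\otimes H_k$ is the kernel of the multiplication map $H_j\otimes H_k\to H_{j+k}$. For $k\ge1$ we have $\tau(\eta)=\sum_i\lambda_ix_{i'}\tau(R_i^*\eta)$, so applying $\mE$ does not change the product of a tensor. Hence $\mE^k$ is the multiplication map.

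Let $a\in\ker\db$ be non-zero and homogeneous for the length. Write $a=\Psi(X)$ with $X\in\Hom(H_k,H_j)$ and $k$ minimal. Suppose $k\ge1$. Then $0=\db^ka$ is a non-zero multiple of $\mE^kX\in A$, by Lemma \ref{lem.ops}(2). So $X$ lies in the image of $\mP$, which contradicts the minimality of $k$. Hence $k=0$ and $a\in A$.
\end{proof}

\subsection{An integral}
The image of $\Psi(|\xi\rangle\langle\eta|)$ in $C$ lifts to $L_\xi L_\eta^*\in\cT$. The restriction of this lift to $H_{k+m}$ is $\mP^m(|\xi\rangle\langle\eta|)$. The image of $\Psi(X)$ in $C$ is also equal to $\nu(X\otimes1)\nu^*$. So for every matrix $X$ with entries in $\Hom(H_k,H_j)$, the norm in $C$ satisfies
\begin{equation}\label{eq.norm}
\|\Psi(X)\|\le\|X\|\qquad\text{and}\qquad\|\Psi(X)\|=\limsup_{m\to\infty}\|\mP^mX\| .
\end{equation}

The state in the next lemma is the invariant state that is used in \cite{AGN}.

\begin{lem}\label{lem.state}
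There is a state $h$ on $C$ such that $h(\db a)=0$ for all $a\in\tilde\cP$.
\end{lem}

\begin{proof}
Let $Q$ be the automorphism $x_i\mapsto\lambda_i^2x_i$ of $A$. It is a positive operator on each $H_k$, and $QR_i=\lambda_i^2R_iQ$. For $X\in\End(H_k)$ put $h_k(X):=\Tr(QX)/[k+1]$. By (\ref{eq.sum}), $h_{k+1}(\mP X)=h_k(X)$. Since $\mP1=1$, each $h_k$ is a state.

For $T\in\cT$, apply $h_k$ to the compression of $T$ to $H_k$. This sequence is eventually constant if $T=L_\xi L_\eta^*$, and it tends to $0$ if $T$ is compact. Such operators span a dense subspace of $\cT$, so the limit always exists. It defines a state $h$ on $C$. This state vanishes on elements of non-zero length, and $h(\Psi(X))=h_k(X)$ for $X\in\End(H_k)$.

By Lemma \ref{lem.ops}(2), it remains to check that $\Tr(Q\,\mE X)=0$ for $X\in\Hom(H_{k+1},H_{k-1})$. We have
\[
\Tr(Q\,\mE X)=\sum_i\lambda_i\Tr(R_iQR_{i'}X)=\Tr\Bigl(\sum_i\lambda_{i'}R_iR_{i'}\,QX\Bigr)=0.\qedhere
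\]
\end{proof}

\subsection{The proof of parts (1) and (2)}
Suppose $a_m\in\tilde\cP$ have degree $n$, and that $a_m\to0$ and $\db a_m\to\omega$ in $C$. We show that $\omega=0$. The projections of $C$ onto its components of fixed length are continuous and separate points. So we may assume that all the $a_m$ have the same length, and then $\sigma(a_m)\to0$. For $u,v\in\tilde\cP$,
\[
0=h\bigl(\db(ua_mv)\bigr)=h\bigl(\db(u)a_mv\bigr)+h\bigl(\sigma(u)\db(a_m)v\bigr)+h\bigl(\sigma(u)\sigma(a_m)\db(v)\bigr).
\]
In the limit, $h(\sigma(u)\omega v)=0$. So $\omega$ lies in the proper closed ideal $I:=\{c\in C\mid h(CcC)=0\}$. By Theorem \ref{thm.AF}, $B$ is simple, so $I\cap B=0$. Since $\omega^*\omega\in I\cap B$, we get $\omega=0$.

Taking a constant sequence shows that the kernel of $\tilde\cP\to C$ is stable under $\db$. By Lemma \ref{lem.ops}(2), $\db$ is locally nilpotent. So if this kernel were non-zero, it would contain a non-zero element of $\ker\db=A$. That is impossible, because $A$ embeds in $C$. Hence $\tilde\cP=\cP$. Part (1) now follows from Lemma \ref{lem.ker}, and part (2) is the previous paragraph.

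\subsection{The proof of part (3)}
Let $n>0$ and let $\omega$ be a matrix over $\cP_n$. Write $\omega=\sum_\ell\omega_\ell$, where $\omega_\ell$ has length $\ell$. Then $\|\omega_\ell\|\le\|\omega\|$. Fix $\ell$ with $\omega_\ell\ne0$. By Lemma \ref{lem.ops}(1) and (\ref{eq.norm}), we can write $\omega_\ell=\Psi(X)$, where $\|X\|\le2\|\omega\|$ and the entries of $X$ are elements of $\Hom(H_k,H_j)$ of degree $n$, with $j-k=\ell$.

By (\ref{eq.sum}), the column $(\lambda_iR_i)_i$ has norm $\phi_{r}^{-1/2}$ on $H_{r-1}$. So for $j,k\ge1$,
\[
\|\mT X\|\le\phi_k(\phi_j\phi_k)^{-1/2}\|X\|\le(q/\phi_j)^{1/2}\|X\| .
\]
Each factor $q/\phi_r$ is at least $1$, and $\prod_{r=1}^{p}(q/\phi_r)=q^p[p+1]\le(1-q^2)^{-1}$. Hence, for all $m\ge0$,
\begin{equation}\label{eq.bound}
\|\mF\mT^mX\|\le K\|\omega\|,\qquad\text{where }K:=2(1-q^2)^{-1/2}\textstyle\sum_i\lambda_i .
\end{equation}

Suppose $\mT^mX\ne0$. Then there is a non-zero map $H_{k-m}\to H_{j-m}$ of degree $n$. So there are a word of length $k-m$ and some degree $\delta$, and a word of length $j-m$ and degree $\delta+n$. In particular $j-m\ge1$, because $n>0$. Moreover
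\[
k-m\le d_g(j-m)\qquad\text{and}\qquad j-m\le d_g(k-m)+n .
\]
The larger of $j-m$ and $k-m$ is at least $|\ell|$, so
\begin{equation}\label{eq.range}
\min(j-m,\,k-m)\ge(|\ell|-n)/d_g .
\end{equation}

In the following sums, $m$ runs over the finitely many $m\ge0$ with $\mT^mX\ne0$. Repeated use of parts (3) and (1) of Lemma \ref{lem.ops} gives $\omega_\ell=\sum_m\Psi(\mE\mF\mT^mX)$. By part (2) of that lemma, $\omega_\ell=\db a_\ell$, where
\[
a_\ell:=\sum_m(-q)^{j-m-1}\,c_{k-m+1}^{-1}\,\Psi(\mF\mT^mX).
\]
The entries of $a_\ell$ have degree $n-d$ and length $\ell-2$, so $\sigma(a_\ell)=(-q)^{2-\ell}a_\ell$. Since $c_r\ge1$ for $r\ge1$, the inequalities (\ref{eq.norm}), (\ref{eq.bound}) and (\ref{eq.range}) give
\[
\|a_\ell\|+\|\sigma(a_\ell)\|\;\le\;K\|\omega\|\sum_m\bigl(q^{j-m-1}+q^{k-m+1}\bigr)\;\le\;\frac{2K}{q(1-q)}\,q^{(|\ell|-n)/d_g}\,\|\omega\| .
\]
The right-hand side is summable over $\ell\in\ZZ$, and the sum is $\|\omega\|$ times a constant that depends only on $A$ and $n$. So $a:=\sum_\ell a_\ell$ has the required properties. \hfill$\square$

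\section{Examples}

\subsection{}
Let $A=\CC\langle x,y,z\rangle/(xz+y^2+zx)$, with generators of degree one. Then $\theta=\frac12(3-\sqrt5)$ and $K_0(B)=\ZZ[\frac12(1+\sqrt5)]$. So $B$ is the Fibonacci AF algebra, which Connes attached to the space of Penrose tilings. Smith \cite{Sm} related that algebra to $\CC\langle x,y\rangle/(y^2)$. Theorem \ref{thm.gaga} gives it a complex structure whose holomorphic bundles are derived equivalent to the representations of the Kronecker quiver with three arrows.

\subsection{Holomorphic structures on the trivial bundle}
For $n\ge1$, let $\cN_n$ be the image of $A/x_1^nA$ in $\qgr(A)$. Since $A$ is a domain, $\cN_n$ has no non-zero map to any $\cO(m)$, like a torsion sheaf on $\PP^1$. Nevertheless $\cN_n^{\an}$ is a vector bundle of rank $1-\theta^{nd_1}$.

The sequence $0\to\cO(-nd_1)\to\cO\to\cN_n\to0$ splits over $D_0$. So $\cO(-nd_1)\oplus\cN_n$ defines a connection on the free module $D_0$. Its cokernel contains $\Ext^1(\cO,\cO(-nd_1))\cong A_{nd_1-d}^*$, whose dimension is unbounded. The trivial line bundle therefore has infinitely many inequivalent holomorphic structures, as it does on the quantum projective line \cite{GLMPW}. By Theorems \ref{thm.gaga} and \ref{thm.AF}, each holomorphic structure on it comes from a module $M$, unique up to isomorphism in $\qgr(A)$, with $\dim M_m=\dim A_m$ for $m\gg0$.

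\subsection{Lehmer's number}
If $(d_1,d_2,d_3)=(5,6,7)$, then $\theta^{-1}$ is Lehmer's number, of degree $10$ \cite{SS}. Here $B$ is a simple AF algebra with $K_0(B)\cong\ZZ^{12}$. Its trace maps $K_0(B)$ onto the group $\ZZ[\theta]$ of rank $10$, and $B$ contains $\cA_\alpha$ unitally for exactly the irrational $\alpha$ in that group.

\begin{thebibliography}{99}

\bibitem{An} A. Andersson, Berezin quantization of noncommutative projective varieties, arXiv:1506.01454.

\bibitem{AGN} F. Arici, D. M. Gerontogiannis and S. Neshveyev, KK-duality for the Cuntz--Pimsner algebras of Temperley--Lieb subproduct systems, arXiv:2401.01725.

\bibitem{AKL} P. Aschieri, M. Khalkhali and G. Landi, Holomorphic vector bundles on the quantum projective line, arXiv:2611.23105.

\bibitem{BS} E. Beggs and S. P. Smith, Noncommutative complex differential geometry, J. Geom. Phys. 72 (2013), 7--33.

\bibitem{BDV} J. Bichon, A. De Rijdt and S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, Comm. Math. Phys. 262 (2006), 703--728.

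\bibitem{Br} O. Bratteli, Inductive limits of finite dimensional C$^*$-algebras, Trans. Amer. Math. Soc. 171 (1972), 195--234.

\bibitem{CN} D. Chan and A. Nyman, Morphisms to noncommutative projective lines, arXiv:1912.02921.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford Univ. Press, 1990.

\bibitem{ES} E. G. Effros and C.-L. Shen, Approximately finite C$^*$-algebras and continued fractions, Indiana Univ. Math. J. 29 (1980), 191--204.

\bibitem{El} G. A. Elliott, On the classification of inductive limits of sequences of semisimple finite-dimensional algebras, J. Algebra 38 (1976), 29--44.

\bibitem{GLMPW} M. Graveman, L. La Rue, L. MacArthur, H. Pesin and Z. Wei, Non-standard holomorphic structures on line bundles over the quantum projective line, arXiv:2510.14263.

\bibitem{HN1} E. Habbestad and S. Neshveyev, Subproduct systems with quantum group symmetry, arXiv:2111.10911.

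\bibitem{HN2} E. Habbestad and S. Neshveyev, Subproduct systems with quantum group symmetry. II, arXiv:2212.08512.

\bibitem{Ke} O. Kerner, Tilting wild algebras, J. London Math. Soc. 39 (1989), 29--47.

\bibitem{KLS} M. Khalkhali, G. Landi and W. D. van Suijlekom, Holomorphic structures on the quantum projective line, arXiv:0907.0154.

\bibitem{Mi} H. Minamoto, A noncommutative version of Beilinson's theorem, J. Algebra 320 (2008), 238--252.

\bibitem{PV} M. Pimsner and D. Voiculescu, Imbedding the irrational rotation C$^*$-algebra into an AF-algebra, J. Operator Theory 4 (1980), 201--210.

\bibitem{Pi} D. Piontkovski, Coherent algebras and noncommutative projective lines, J. Algebra 319 (2008), 3280--3290.

\bibitem{Po1} A. Polishchuk, Classification of holomorphic vector bundles on noncommutative two-tori, Doc. Math. 9 (2004), 163--181.

\bibitem{Po2} A. Polishchuk, Noncommutative two-tori with real multiplication as noncommutative projective varieties, J. Geom. Phys. 50 (2004), 162--187.

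\bibitem{PS} A. Polishchuk and A. Schwarz, Categories of holomorphic vector bundles on noncommutative two-tori, Comm. Math. Phys. 236 (2003), 135--159.

\bibitem{R1} M. A. Rieffel, C$^*$-algebras associated with irrational rotations, Pacific J. Math. 93 (1981), 415--429.

\bibitem{R2} M. A. Rieffel, The cancellation theorem for projective modules over irrational rotation C$^*$-algebras, Proc. London Math. Soc. 47 (1983), 285--302.

\bibitem{RLL} M. R{\o}rdam, F. Larsen and N. J. Laustsen, \emph{An introduction to $K$-theory for C$^*$-algebras}, Cambridge Univ. Press, 2000.

\bibitem{SS} G. Sisodia and S. P. Smith, The Grothendieck group of non-commutative non-noetherian analogues of $\PP^1$ and regular algebras of global dimension two, arXiv:1403.0640.

\bibitem{Sm} S. P. Smith, The space of Penrose tilings and the non-commutative curve with homogeneous coordinate ring $k\langle x,y\rangle/(y^2)$, arXiv:1104.3811.

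\bibitem{VV} S. Vaes and R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, Duke Math. J. 140 (2007), 35--84.

\bibitem{Zh} J. J. Zhang, Non-noetherian regular rings of dimension 2, Proc. Amer. Math. Soc. 126 (1998), 1645--1653.

\end{thebibliography}

\end{document}
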